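\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact anisotropy of momentum and angular momentum broadening
of heavy quarks in the dilute-dense glasma of pA collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute analytically the momentum broadening of heavy quarks in the glasma of proton--nucleus collisions, at lowest order in the color charge of the proton and to all orders in the nuclear field and in proper time. For a uniform proton and a class of nuclei that includes the McLerran--Venugopalan model, we prove that $\av{\delta p_L^2}\geq\av{\delta p_T^2}$ in the quark rest frame, at every time and for every transverse velocity. This bound on the ratio is optimal and is twice the isotropic value. At late times $\av{\delta p_L^2}$ grows logarithmically, with a coefficient that we determine, while $\av{\delta p_T^2}$ saturates. For a proton of arbitrary smooth profile, including hot spots, we obtain both quantities explicitly in the limit of a dense nucleus. Their ratio tends to $3$, and the angular momentum anisotropy $\Delta_2$ of static quarks at midrapidity tends to $1/2$. Finally, we prove a time-independent bound on the effect of linearized rapidity fluctuations, which shows how they can change the pressures strongly and leave the heavy quarks almost unaffected.
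\end{abstract}

\maketitle

\section{Introduction}

Nuclear collisions at RHIC and at the LHC begin with a short stage that is far from equilibrium and precedes the quark-gluon plasma. In the Color Glass Condensate picture \cite{MV} this stage consists of classical gluon fields, the glasma, which initially point along the beam \cite{KMW,LM}. At leading order the glasma is boost invariant. Rapidity-dependent fluctuations break this symmetry and can build up longitudinal pressure \cite{RV,FG}. The early stage is especially important in proton--nucleus (pA) collisions, where the subsequent evolution is brief.

Heavy quarks (HQs) are formed early enough to be accelerated by these fields. Their diffusion in classical gluon fields has mostly been studied on the lattice \cite{RD,BKLP,Avr,Pooja,v2}. Parisi, Greco and Ruggieri \cite{PGR} simulated static HQs in pA collisions, with a proton made of three hot spots. They found that the longitudinal broadening $\av{\delta p_L^2}$ exceeds the transverse one $\av{\delta p_T^2}$ up to proper time $\tau=0.5$ fm, and that the angular momentum inherits this anisotropy. Rapidity fluctuations had no effect on the broadening within errors. By assuming a force that is $\delta$-correlated in time, they also argued that both broadenings grow like $\ln\tau$, with undetermined coefficients.

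The analytic results known to us use either an expansion in $\tau$ \cite{Carr} or the limit in which both projectiles are weak. The closest is that of Ipp, M\"uller and Schuh \cite{IMS}, who treated lightlike partons in the weak, uniform glasma. They reduced the broadening to integrals, which they evaluated numerically, and traced its anisotropy to the vanishing of the magnetic correlator, but not the electric one, at zero momentum. We build on this observation and on the coordinate-space form of the free evolution given in Refs.~\cite{GRL,RF}.

Here we use the dilute-dense expansion \cite{DM}, which is the natural one for pA collisions. All results refer to second order in the color charge of the proton, with no expansion in the nuclear field or in $\tau$. Within this regime we establish the following.
\begin{enumerate}
\item For a uniform proton, $\av{\delta p_L^2}\geq\av{\delta p_T^2}$ at all times and for all velocities, from static quarks to jets [Eq.~\eqref{main}].
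\item Only the longitudinal broadening grows logarithmically, and its coefficient is given by Eq.~\eqref{late}.
\item For any smooth proton profile and a dense nucleus, the broadenings are given by Eqs.~\eqref{denseT} and \eqref{denseL}. They imply the universal limits \eqref{three} and \eqref{half}.
\item The contribution of linearized rapidity fluctuations obeys the bounds \eqref{flbound} at all times.
\end{enumerate}

In Section \ref{sec:glasma} we specify the sources and recall the dilute-dense fields. Section \ref{sec:hq} contains the derivation of the momentum and angular momentum broadening. Fluctuations are added in Section \ref{sec:fl}, and Section \ref{sec:concl} gives our conclusions.

We set $\hbar=c=1$ and use $\tau=\sqrt{t^2-z^2}$ and $\eta=\frac12\ln[(t+z)/(t-z)]$. Bold symbols are transverse vectors, $i,j=x,y$, and $\bm a\times\bm b=\epsilon_{ij}a_ib_j$. The functions $J_n$ and $K_n$ are Bessel functions, and $\gamma_E$ is Euler's constant.

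\section{The dilute-dense glasma}
\label{sec:glasma}

\subsection{Sources for the proton and the nucleus}

The color charge of the proton has zero mean and
\begin{equation}
\av{\rho^a(\bm x)\rho^b(\bm x')}=g^2\mu^2(\bm x)\,\delta^{ab}\delta^{(2)}(\bm x-\bm x').
\label{rho}
\end{equation}
In the hot-spot model of Ref.~\cite{PGR}, $\mu^2=\mu_0^2T_p$ with constant $\mu_0$. The thickness $T_p$ is the mean of three normalized Gaussians of variance $B_q$, whose centers are drawn from a Gaussian of variance $B_{cq}$.

At first order in $\rho$ the proton field is $\alpha_i^p=\partial_i\Lambda$, where $\Lambda$ is the convolution $G*\rho$. Here $G(r)=K_0(mr)/2\pi$ and $m$ is the infrared regulator. We will also need $\Gamma=G*G$, for which
\begin{equation}
\Gamma=\frac{rK_1(mr)}{4\pi m},\qquad
\Gamma'=-\frac{rK_0(mr)}{4\pi},\qquad
\Gamma''-\frac{\Gamma'}{r}=\frac{mrK_1(mr)}{4\pi}.
\label{Gamma}
\end{equation}

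The nuclear field is $\alpha^A_i=(i/g)V\partial_iV^\dagger$, with $V$ a Wilson line. Its distribution is homogeneous, isotropic and independent of $\rho$, and need not be Gaussian. It will enter only through the adjoint dipole
\begin{equation}
S(|\bm x-\bm x'|)=\frac{\av{W^{ab}(\bm x)W^{ab}(\bm x')}}{N_c^2-1},\qquad
W^{ab}=2\Tr[t^aV^\dagger t^bV].
\end{equation}
Since $S$ is a correlation function with $S(0)=1$, its Fourier transform is a probability distribution for a momentum $\bm l$. We write $S(r)=\av{e^{i\bm l\cdot\bm r}}_l$.

We assume that $S$ is twice continuously differentiable for $r>0$, that $S'=O(r\ln r)$ at small $r$, and that $S$ is a decreasing convex function of $r^2$:
\begin{equation}
d\omega_1\equiv-S'\,dr\geq0,\qquad d\omega_2\equiv\tfrac12(rS''-S')\,dr\geq0.
\label{convex}
\end{equation}
These conditions hold for the Golec-Biernat--W\"usthoff (GBW) form $S=e^{-Q_s^2r^2/4}$ \cite{GBW}. They also hold in the McLerran--Venugopalan (MV) model,
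\begin{equation}
S=\exp\{-g^4\mu_A^2N_c[\Gamma(0)-\Gamma(r)]\},
\end{equation}
because $\Gamma$ is decreasing and convex in $r^2$ by Eq.~\eqref{Gamma}. In both models the inequalities \eqref{convex} are strict.

Both measures in Eq.~\eqref{convex} have total mass $1-S(\infty)\leq1$. By the \emph{dense limit} we mean $S(r)\to0$ for every $r>0$, for example $Q_s\to\infty$ or $\mu_A\to\infty$, with all other parameters fixed. In this limit $|\bm l|\to\infty$ in probability. Convexity gives $-rS'(r)\leq\frac83S(r/2)$, so both $\omega_1$ and $\omega_2$ concentrate at $r=0$ with unit mass.

\subsection{Initial fields}

In the gauge $A_\tau=0$ the initial potential is $A_i=\alpha_i^A+\alpha_i^p$. The initial longitudinal fields are $E_0=-ig[\alpha^A_i,\alpha^p_i]$ and $B_0=-ig\epsilon_{ij}[\alpha^A_i,\alpha^p_j]$ \cite{KMW,LM}. Their overall signs depend on conventions and drop out below.

Following Ref.~\cite{DM}, we remove $\alpha^A$ by the time-independent gauge transformation $V^\dagger$. The identity $\partial_i(V^\dagger t^bV)=-igV^\dagger[\alpha_i^A,t^b]V$ then gives
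\begin{equation}
E_0^a=\bm\nabla W^{ab}\cdot\bm\nabla\Lambda^b,\qquad
B_0^a=\bm\nabla W^{ab}\times\bm\nabla\Lambda^b.
\label{init}
\end{equation}
In the new gauge the whole potential is of order $\rho$. At that order each color component therefore obeys the Maxwell equations, however strong the nuclear field is.

\subsection{Evolution in proper time}

We use field components in the frame at rest at the given $\eta$. The longitudinal fields obey the wave equation, and the boost-invariant modes regular at $\tau=0$ evolve as $J_0(k\tau)$. Multiplication by $J_0(k\tau)$ is an average over a circle of radius $\tau$. The transverse fields follow from $\partial_\tau(\tau E_i)=\tau\epsilon_{ij}\partial_jB_z$, $\partial_\tau(\tau B_i)=-\tau\epsilon_{ij}\partial_jE_z$ and the divergence theorem. With $\bm n=(\cos\theta,\sin\theta)$, one has \cite{GRL,RF}
\begin{align}
E_z&=\int\frac{d\theta}{2\pi}\,E_0(\bm x+\tau\bm n),&
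B_i&=-\epsilon_{ij}\int\frac{d\theta}{2\pi}\,n_jE_0(\bm x+\tau\bm n),\nonumber\\
B_z&=\int\frac{d\theta}{2\pi}\,B_0(\bm x+\tau\bm n),&
E_i&=\epsilon_{ij}\int\frac{d\theta}{2\pi}\,n_jB_0(\bm x+\tau\bm n).
\label{circle}
\end{align}

\section{Heavy quarks in the glasma}
\label{sec:hq}

Consider a quark produced at $\tau=0$ at the point $\bm x$. By boost invariance we can put it at $\eta=0$, with velocity $\bm v=(v,0)$ and $\gamma=(1-v^2)^{-1/2}$. It obeys the Wong equations \cite{Wong}. The force is of order $\rho$, so color precession and deflection of the trajectory affect it only at order $\rho^2$. At our order the momentum change $\delta p$ is thus the integral of the Lorentz force along a straight line, for any quark mass. We normalize the color charge by $\av{Q^aQ^b}=\delta^{ab}/2$, which matches Ref.~\cite{PGR}.

\subsection{Momentum kicks}

We define $\delta p_L=\delta p_z$ and $\delta\bm p_T=(\delta p_x/\gamma,\delta p_y)$. These are the kicks in the initial rest frame of the quark, so isotropy would mean $\av{\delta p_L^2}=\frac12\av{\delta p_T^2}$. By Eq.~\eqref{circle}, the force per unit charge at time $\tau'$ is
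\begin{equation}
\big(E_x,\;E_y-vB_z,\;E_z+vB_y\big)
=\int\frac{d\theta}{2\pi}\,\big(n_yB_0,\;-(n_x+v)B_0,\;(1+vn_x)E_0\big),
\label{force}
\end{equation}
where $E_0$ and $B_0$ are evaluated at $\bm x+\bm s$ with $\bm s=\tau'(\bm n+\bm v)$.

As $\tau'$ runs from $0$ to $\tau$, the point $\bm s$ covers once the disc $\cD_\tau=\{|\bm s-\tau\bm v|<\tau\}$, with $d^2s=\tau'(1+vn_x)\,d\tau'd\theta$. These discs are nested, and we call their indicator functions $\chi_\tau$. Changing variables, we obtain
\begin{equation}
\delta p_L=gQ^a\int_{\cD_\tau}d^2s\;h(\bm s)\,E_0^a(\bm x+\bm s),\qquad
\delta\bm p_T=gQ^a\int_{\cD_\tau}d^2s\;h(\bm s)\,\bm u(\bm s)\,B_0^a(\bm x+\bm s).
\label{kick}
\end{equation}
If $\phi$ is the azimuth of $\bm s$, the kernels are
\begin{equation}
h=\frac1{2\pi\tau'}=\frac{v\cos\phi+\sqrt{1-v^2\sin^2\phi}}{2\pi|\bm s|},\qquad
\bm u=\frac{(n_y/\gamma,\;-n_x-v)}{1+vn_x}.
\label{hu}
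\end{equation}
Two properties will be essential. First, $h$ is nonnegative and homogeneous of degree $-1$. Second, $\bm u$ depends only on the direction of $\bm s$ and is a \emph{unit} vector, since $(1-v^2)n_y^2+(n_x+v)^2=(1+vn_x)^2$. For $v=1$ it is the constant $(0,-1)$.

Let the quarks be produced with a normalized density $T(\bm x)$, which is $T_p$ in Ref.~\cite{PGR}. We insert Eq.~\eqref{init} in Eq.~\eqref{kick}, square, and average over colors, sources and positions. This gives
\begin{equation}
\av{\delta p_{L,T}^2}=\cN\int d^2b\;w(\bm b)\,\big\langle|M_{L,T}(\bm b,\bm l)|^2\big\rangle_l,
\qquad \cN=\frac{g^4(N_c^2-1)}{2},
\label{master}
\end{equation}
with
\begin{equation}
M_L=\int_{\cD_\tau}d^2s\;h\,e^{i\bm l\cdot\bm s}\;\bm l\cdot\bm\nabla G(\bm s-\bm b),\qquad
\bm M_T=\int_{\cD_\tau}d^2s\;h\bm u\,e^{i\bm l\cdot\bm s}\;\bm l\times\bm\nabla G(\bm s-\bm b).
\label{M}
\end{equation}
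The geometry of the proton enters only through
\begin{equation}
w(\bm b)=\Big\langle\int d^2x\;T(\bm x)\,\mu^2(\bm x+\bm b)\Big\rangle\geq0,
\end{equation}
the mean density of proton sources at separation $\bm b$ from the production point.

\subsection{Momentum broadening at all times}
\label{sec:all}

We begin with a uniform proton, for which $w$ is constant, and write $\av{\delta p_{L,T}^2}=\cN w\,\Pi_{L,T}$. The $\bm b$ integral is done with $\int d^2b\,\partial_iG(\bm s-\bm b)\,\partial_jG(\bm s'-\bm b)=-\partial_i\partial_j\Gamma(\bm s-\bm s')$. It gives
\begin{equation}
\Pi_L=\int d^2r\;\cK_L\,C_E,\qquad \Pi_T=\int d^2r\;\cK_T\,C_B,
\label{Pi}
\end{equation}
where the electric and magnetic correlators are
\begin{equation}
C_E=S''\Gamma''+\frac{S'\Gamma'}{r^2},\qquad C_B=\frac{(S'\Gamma')'}{r}.
\label{CEB}
\end{equation}
With $H_L=h$, $H_T=h\bm u$, and an overline for the average over the direction of $\bm r$, the kernels are
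\begin{equation}
\cK_\alpha(r)=\overline{\int d^2s\;\chi_\tau(\bm s)\chi_\tau(\bm s+\bm r)\,H_\alpha(\bm s)\cdot H_\alpha(\bm s+\bm r)},\qquad\alpha=L,T.
\label{K}
\end{equation}
They vanish for $r>2\tau$ and diverge only logarithmically as $r\to0$.

The difference of the correlators factorizes, $C_E-C_B=(S''-S'/r)(\Gamma''-\Gamma'/r)$. This is the dipole counterpart of the term produced by linearly polarized gluons in Ref.~\cite{LS}. From Eqs.~\eqref{Gamma} and \eqref{convex}, with $K_n\equiv K_n(mr)$,
\begin{equation}
2\pi r\,dr\,(C_E-C_B)=mrK_1\,d\omega_2,\qquad
2\pi r\,dr\,C_B=(K_0-\tfrac12mrK_1)\,d\omega_1-K_0\,d\omega_2.
\label{measures}
\end{equation}

Thus $C_E\geq C_B$. This does not yet order $\Pi_L$ and $\Pi_T$, because their kernels differ and $C_B$ changes sign. To compare the kernels we rescale $\bm s\to r\bm s$ and put $\lambda=\tau/r$, $\bm e=\bm r/r$. The powers of $r$ cancel by homogeneity, leaving
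\begin{equation}
\cK_-\equiv\cK_L-\cK_T=\overline{\int d^2s\;\chi_\lambda(\bm s)\chi_\lambda(\bm s+\bm e)\,h(\bm s)h(\bm s+\bm e)\,\big[1-\bm u(\bm s)\cdot\bm u(\bm s+\bm e)\big]}.
\end{equation}
The integrand is nonnegative because $|\bm u|=1$. It depends on $\lambda$ only through the domain, which grows with $\lambda$. Hence $\cK_-$ is a nonincreasing function of $r$.

We now write $\cK_LC_E-\cK_TC_B=\cK_L(C_E-C_B)+\cK_-C_B$ and integrate the last term by parts. There are no boundary terms, since $S'\Gamma'=O(r^2\ln^2r)$ at the origin. The result is
\begin{equation}
\Pi_L-\Pi_T=\int d\omega_2\;mrK_1\,\cK_L+2\pi\int_0^\infty(-d\cK_-)\;S'\Gamma'.
\label{identity}
\end{equation}
Both terms are nonnegative, because $\cK_L\geq0$, $S'\leq0$ and $\Gamma'\leq0$. We have proved that, \emph{for a uniform proton and any nucleus satisfying Eq.~\eqref{convex},}
\begin{equation}
\av{\delta p_z^2}\;\geq\;\av{\delta p_y^2}+\frac{\av{\delta p_x^2}}{\gamma^2}
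\qquad\text{for all }\tau>0,\quad0\leq v\leq1.
\label{main}
\end{equation}
The inequality is strict in the MV and GBW models. A static quark therefore always receives more than twice as much broadening along the beam as along either transverse axis.

For $v=1$ the kernel $\cK_-$ vanishes, and the first term of Eq.~\eqref{identity} is nondecreasing in $\tau$. The jet coefficients $\hat q_{y,z}=d\av{\delta p_{y,z}^2}/d\tau$ then satisfy $\hat q_z\geq\hat q_y$ at all times.

\subsection{Momentum broadening at late times}
\label{sec:late}

We first show that
\begin{equation}
\cK_\alpha=\frac{\ln\lambda+c_\alpha}{2\pi}+\delta_\alpha(\lambda),\qquad
|\delta_\alpha(\lambda)|\leq C\lambda^{-1/2}\quad\text{for all }\lambda>0,
\label{Kexp}
\end{equation}
where $c_\alpha$ and $C$ depend only on $v$. For $\lambda\leq1$ this holds because $\cK_\alpha$ is bounded. For $\lambda>1$ we use $h\leq1/(\pi|\bm s|)$ everywhere and $h\leq1/(2\pi\lambda)$ outside $\cD_\lambda$.

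Dropping the factor $\chi_\lambda(\bm s+\bm e)$ from the rescaled integral adds a region of area at most $2\lambda$, in which $h(\bm s+\bm e)\leq1/(2\pi\lambda)$. The integral of $1/|\bm s|$ over a region of area $A$ is at most $2\sqrt{\pi A}$, so the change is $O(\lambda^{-1/2})$. Next we subtract $(1-\chi_1)h^2$ from the integrand. Its integral over $\cD_\lambda$ is
\begin{equation}
\int_1^\lambda d\tau'\int d\theta\;\frac{\tau'(1+vn_x)}{(2\pi\tau')^2}=\frac{\ln\lambda}{2\pi}.
\end{equation}
The subtracted integrand is locally integrable. It is $O(h/|\bm s|^2)$ for $|\bm s|>2$, because $H_\alpha$ is homogeneous and Lipschitz on the unit circle. Its integral over the plane therefore converges and defines $c_\alpha/2\pi$. The part outside $\cD_\lambda$ is $O(\lambda^{-1/2})$, since there $h\leq(\lambda|\bm s|)^{-1/2}$. This proves Eq.~\eqref{Kexp}.

For $v=0$ we can use elliptic coordinates $(a,\beta)$, defined by $|\bm s|,|\bm s+\bm e|=\frac12(\cosh a\pm\cos\beta)$. Then $d^2s=|\bm s||\bm s+\bm e|\,da\,d\beta$, and $\cK_L=(2\pi)^{-2}\int_0^{2\pi}d\beta\,\mathrm{arccosh}(2\lambda-|\cos\beta|)$ for $\lambda>1$. Hence $c_L=\ln4$ for static quarks.

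We now insert Eq.~\eqref{Kexp} in Eq.~\eqref{Pi}. By Eq.~\eqref{CEB}, $\int d^2r\,C_B=0$ and $-\int d^2r\,C_B\ln r=\frac12\int d\omega_1K_0$. We define a nuclear scale $\bar Q$ by
\begin{equation}
\ln\frac{\bar Q}{m}\equiv\int d\omega_1\,K_0(mr)=\frac12\Big\langle\ln\Big(1+\frac{l^2}{m^2}\Big)\Big\rangle_l.
\end{equation}
For a dense nucleus $\bar Q$ is of the order of the saturation momentum. We obtain
\begin{align}
\Pi_T&=\frac1{4\pi}\ln\frac{\bar Q}m+\mathcal E_T,\label{PiT}\\
\Pi_L&=\frac1{4\pi}\ln\frac{\bar Q}m+\frac1{2\pi}\int d\omega_2\;mrK_1\Big[\ln\frac\tau r+c_L\Big]+\mathcal E_L,\label{PiL}
\end{align}
and Eq.~\eqref{measures} bounds the remainders by
\begin{equation}
|\mathcal E_{L,T}|\leq C\int(d\omega_1+d\omega_2)\,\sqrt{r/\tau}\;(K_0+mrK_1).
\label{err}
\end{equation}
The function $\sqrt r\,(K_0+mrK_1)$ is bounded and vanishes at $r=0$. The remainders therefore tend to zero both at late times and in the dense limit.

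It follows that, \emph{for a uniform proton and every velocity,}
\begin{equation}
\av{\delta p_L^2}=\frac{\cN\mu^2\sigma}{2\pi}\ln(m\tau)+\text{const}+O(\tau^{-1/2}),\qquad
\av{\delta p_T^2}=\frac{\cN\mu^2}{4\pi}\ln\frac{\bar Q}{m}+O(\tau^{-1/2}),
\label{late}
\end{equation}
where
\begin{equation}
\sigma=\int d^2r\,C_E=\Big\langle\frac{l^4}{(l^2+m^2)^2}\Big\rangle_l\leq1.
\end{equation}
The coefficient of $\ln\tau$ does not depend on $v$. For a dense nucleus $\sigma\to1$, and the coefficient is fixed by the charge density of the proton alone.

Equations~\eqref{PiT}--\eqref{err} also show that Eq.~\eqref{main} is optimal. Take the GBW dipole and let $m\to0$. The $\omega_2$ integral in Eq.~\eqref{PiL} stays finite, while $|\mathcal E_\alpha|/\ln(\bar Q/m)=O((Q_s\tau)^{-1/2})$. For large $Q_s\tau$ the ratio $\Pi_L/\Pi_T$ is then arbitrarily close to $1$.

For static quarks the transverse broadening has a simple form at any time. The Fourier transform of $\chi_\tau h\bm u$ has modulus $[1-J_0(k\tau)]/k$, so that
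\begin{equation}
-2\pi r\,\cK_T'=r\int_0^\infty dk\;J_1(kr)\,[1-J_0(k\tau)]^2.
\end{equation}
We evaluate this with $r\int_0^\infty dk\,J_1(kr)J_0(ka)=\Theta(r-a)$ and $J_0^2(k\tau)=\int_0^\pi\frac{d\beta}{\pi}J_0(2k\tau\sin\frac\beta2)$. Integrating Eq.~\eqref{Pi} by parts then gives
\begin{equation}
\Pi_T=\frac1{4\pi}\int_0^{2\tau}d\omega_1\,K_0(mr)\Big[\mathrm{sgn}(\tau-r)+\frac2\pi\arcsin\frac r{2\tau}\Big]\;\leq\;\frac1{3\pi}\ln\frac{\bar Q}m,
\label{cap}
\end{equation}
since the bracket never exceeds $4/3$. Equation~\eqref{master} is monotonic in $w$. For \emph{any} proton geometry and at all times, a static quark therefore has $\av{\delta p_T^2}\leq\cN(\sup w)\ln(\bar Q/m)/3\pi$.

At the order considered, these results establish the longitudinal logarithm proposed in Ref.~\cite{PGR} and exclude the transverse one. They are consistent with the very different slopes fitted there, $0.26$ and $0.01$ GeV$^2$.

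\subsection{Momentum broadening for a structured proton}
\label{sec:geom}

We now allow any bounded $w$ with $w(\bm b)-w_0=O(|\bm b|)$, where $w_0=w(0)>0$. We fix $\tau>0$ and $v<1$ and take the dense limit. In Eq.~\eqref{master} we split $w=w_0+(w-w_0)$.

The constant part is given by Eqs.~\eqref{PiT} and \eqref{PiL}. At small $r$, $\ln(\tau/r)=K_0(mr)+\ln(m\tau/2)+\gamma_E+o(1)$. Moreover, $\int d^2r\,C_B=0$ and Eq.~\eqref{measures} give $\int d\omega_2K_0=\ln(\bar Q/m)-\frac12+o(1)$. Hence
\begin{equation}
\Pi_L-\Pi_T=\frac{\ln(\bar Q\tau)+c(v)}{2\pi}+o(1),\qquad c(v)=c_L-\ln2+\gamma_E-\tfrac12.
\label{homdense}
\end{equation}

For the part containing $w-w_0$ we need a bound on the amplitudes \eqref{M} that is uniform in $\bm l$, and their limit at large $l=|\bm l|$. We write $\tilde f(\bm l)=\int d^2s\,e^{i\bm l\cdot\bm s}f(\bm s)$ and use two elementary estimates.
\begin{itemize}
\item[(a)] If $f$ has compact support and $|\partial^nf|\leq A|\bm s-\bm s_0|^{-1-n}$ for $n\leq2$, then $l|\tilde f|\leq CA$. To see this, cut smoothly at $|\bm s-\bm s_0|\sim1/l$, bound the inner part directly, and integrate the outer part by parts twice.
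\item[(b)] The product $l|\tilde f|$ is at most the total variation of $f$, by one integration by parts.
\end{itemize}
Let $d(\bm b)$ be the distance from $\bm b$ to the boundary of $\cD_\tau$. We split $f=\chi_\tau H_\alpha\,\partial_jG(\bm s-\bm b)$ smoothly into three pieces. The first is supported within $\frac14\min(|\bm b|,d(0))$ of the origin, and the second within $\frac14\min(|\bm b|,d(\bm b))$ of $\bm b$. Both obey (a) with $A=O(1/|\bm b|)$. The third piece vanishes within half these radii. Its gradient in the disc is $O(|\bm s|^{-2}|\bm s-\bm b|^{-1}+|\bm s|^{-1}|\bm s-\bm b|^{-2})$, and its jump at the boundary is $O(|\bm s-\bm b|^{-1})$, so (b) applies. Including the decay of $G$ at large $|\bm b|$, we find
\begin{equation}
|M_\alpha(\bm b,\bm l)|\leq C'e^{-m|\bm b|/2}\Big[1+\frac1{|\bm b|}+|\ln d(\bm b)|\Big],
\label{dom}
\end{equation}
with $C'$ depending only on $\tau$, $v$ and $m$. The square of this bound, multiplied by $|w-w_0|$, is integrable over $\bm b$.

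Now let $l\to\infty$ at fixed $\bm b\neq0$ with $d(\bm b)\neq0$. After one integration by parts the third piece gives a bulk term, which vanishes by the Riemann--Lebesgue lemma, and an oscillatory integral over a circle, which is $O(l^{-1/2})$. In the other two pieces we rescale the distance to the singular point by $l$, and the smooth factors tend to their values at that point. Since the transform of $\bm\nabla G$ is $-i\bm l/(l^2+m^2)$, we obtain
\begin{align}
M_L&=-\,l\,\tilde h(\bm l)\;\hat{\bm l}\cdot\bm\nabla G(\bm b)-ie^{i\bm l\cdot\bm b}\chi_\tau(\bm b)h(\bm b)+o(1),\nonumber\\
\bm M_T&=-\,l\,\widetilde{h\bm u}(\bm l)\;\hat{\bm l}\times\bm\nabla G(\bm b)+o(1).
\label{Mlim}
\end{align}

The transforms of the kernels are computed in the variables $(\tau',\theta)$. Put $\hat{\bm l}=(\cos\varphi,\sin\varphi)$, $a=v\cos\varphi$ and $q=\sqrt{1-a^2}$. Using $\int_0^\infty dx\,e^{iax}J_0(x)=1/q$ and $\int_0^\infty dx\,e^{iax}J_1(x)=1+ia/q$, we get
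\begin{equation}
l\,\tilde h=q+ia,\qquad
l\,\widetilde{h\bm u}=\Big(\frac{i\sin\varphi}{\gamma}\Big[1+\frac{ia}q\Big],\;-\frac{v\sin^2\varphi}{q}-i\cos\varphi\Big).
\end{equation}
Both have unit modulus. The interference term in $|M_L|^2$ carries the phase $e^{i\bm l\cdot\bm b}$, and its average over $\varphi$ tends to zero. Therefore
\begin{equation}
\av{|M_T|^2}_l\to\tfrac12|\bm\nabla G(\bm b)|^2,\qquad
\av{|M_L|^2}_l\to\tfrac12|\bm\nabla G(\bm b)|^2+\chi_\tau(\bm b)h^2(\bm b).
\label{Plim}
\end{equation}

By Eq.~\eqref{dom} we may take the limit under the $\bm b$ integral. We conclude that, \emph{for any such proton profile, in the dense limit,}
\begin{align}
\av{\delta p_T^2}&=\frac{\cN w_0}{4\pi}\ln\frac{\bar Q}{m}+\frac{\cN}2\int d^2b\,[w(\bm b)-w_0]\,|\bm\nabla G(\bm b)|^2+o(1),\label{denseT}\\
\av{\delta p_L^2}&=\av{\delta p_T^2}+\frac{\cN}{2\pi}\Big\{w_0\big[\ln(\bar Q\tau)+c(v)\big]+\int_0^\tau\frac{d\tau'}{\tau'}\,[\bar w(\tau')-w_0]\Big\}+o(1),\label{denseL}
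\end{align}
where $\bar w(\tau)=\int\frac{d\theta}{2\pi}(1+vn_x)\,w(\tau\bm n+\tau\bm v)$. The transverse broadening is independent of $\tau$ and $v$. The slope of the longitudinal one with respect to $\ln\tau$ is $\cN\bar w(\tau)/2\pi$. For a static quark this slope measures the density of proton sources at distance $\tau$.

Comparing the coefficients of $\ln\bar Q$ gives
\begin{equation}
\frac{\av{\delta p_L^2}}{\av{\delta p_T^2}}=3+O\Big(\frac1{\ln(\bar Q/m)}\Big).
\label{three}
\end{equation}
The limit is six times the isotropic value, and it does not depend on the profile, the time, the velocity or $N_c$. Its origin can be read from Eq.~\eqref{Plim}. The gluon field of the proton at the production point contributes equally to the two broadenings. The proton charges themselves, rotated in color by the nucleus, contribute twice as much and act only along the beam.

In the hot-spot model with $T=T_p$, the average over the centers gives $w=\sum_{j=1}^2w_je^{-b^2/4B_j}$. The term with $B_1=B_q$ and $w_1=\mu_0^2/(12\pi B_1)$ comes from the hot spot in which the quark is produced. The term with $B_2=B_q+B_{cq}$ and $w_2=\mu_0^2/(6\pi B_2)$ comes from the other two. For static quarks Eq.~\eqref{denseL} becomes
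\begin{equation}
\av{\delta p_L^2}-\av{\delta p_T^2}=\frac{\cN}{2\pi}\sum_{j=1}^2w_j\Big[\ln\big(4\bar Q\sqrt{B_j}\big)+\frac{\gamma_E-1}2-\frac12\,\mathrm E_1\Big(\frac{\tau^2}{4B_j}\Big)\Big]+o(1),
\end{equation}
with $\mathrm E_1$ the exponential integral. The excess increases monotonically and levels off once $\tau$ exceeds the size of the proton.

Two remarks delimit these results. First, if the quark is formed at a fixed time $\tau_f>0$, the disc is replaced by $\cD_\tau\setminus\cD_{\tau_f}$. The same argument applies without the singularity at the origin, so no subtraction of $w_0$ is needed. In the dense limit $\av{\delta p_T^2}\to0$ and $\av{\delta p_L^2}\to(\cN/2\pi)\int_{\tau_f}^\tau d\tau'\,\bar w(\tau')/\tau'$. The broadening is then purely longitudinal.

Second, Eq.~\eqref{main} cannot hold for all profiles at a fixed nuclear density. Take $v=0$, the GBW dipole and $\bm b\to0$. In Eq.~\eqref{M} we may drop the exponential, discard the region $|\bm s|<2|\bm b|$, and replace $\bm\nabla G(\bm s-\bm b)$ by $-\bm s/(2\pi|\bm s|^2)$. The error is $O(l+l^2)$, uniformly in $\bm b$. The remaining integral vanishes for $M_L$ and has modulus $(l/4\pi)\ln(\tau/2|\bm b|)$ for $\bm M_T$. A sufficiently pointlike $w$ therefore reverses the anisotropy.

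\subsection{Anisotropy of the angular momentum}

The parameter introduced in Ref.~\cite{Pooja} is
\begin{equation}
\Delta_2=\frac{\av{L_x^2}-\av{L_z^2}}{\av{L_x^2}+\av{L_z^2}}.
\end{equation}
We consider static quarks at $z=0$, for which $L_x=y\,\delta p_z$ and $L_z=x\,\delta p_y-y\,\delta p_x$.

For a uniform proton the covariance of the kicks does not depend on $\bm x$. If $T$ is azimuthally symmetric, then $\Delta_2=(\Pi_L-\Pi_T)/(\Pi_L+\Pi_T)$. By Eqs.~\eqref{main} and \eqref{late}, $\Delta_2\geq0$ at all times and $\Delta_2\to1$ as $\tau\to\infty$.

With hot spots, positions and kicks are correlated. This correlation was neglected in Ref.~\cite{PGR}, and we can keep it. We fix $\bm x$ and the hot-spot centers, and apply Section \ref{sec:geom} with $w(\bm b)=\mu^2(\bm x+\bm b)$. The constant part of $w$ gives a covariance that is isotropic in the transverse plane, and the rest is bounded through Eq.~\eqref{dom}. Thus
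\begin{equation}
\av{\delta p_i\delta p_j}_{\bm x}=\delta_{ij}\frac{\cN\mu^2(\bm x)}{8\pi}\ln\frac{\bar Q}m+O(1),\qquad
\av{\delta p_z^2}_{\bm x}=\frac{3\cN\mu^2(\bm x)}{4\pi}\ln\frac{\bar Q}m+O(1).
\end{equation}
The remainders are uniform in $\bm x$ and in the centers, because $\mu^2$ and its gradient are uniformly bounded. Averaging over both gives $\av{L_x^2}/\av{L_z^2}\to6\av{y^2\mu^2}/\av{(x^2+y^2)\mu^2}$. This equals $3$ by rotational invariance of the ensemble, so in the dense limit
\begin{equation}
\Delta_2=\frac12+O\Big(\frac1{\ln(\bar Q/m)}\Big).
\label{half}
\end{equation}

For comparison, the fits of Ref.~\cite{PGR} give $\av{\delta p_L^2}/\av{\delta p_T^2}\simeq2.9$ at $\tau=0.4$ fm. The $\Delta_2$ found there, for quarks with $|\eta|<1$, lies between $0.4$ and $0.6$ for $0.2\leq\tau\leq0.4$ fm. These values are close to Eqs.~\eqref{three} and \eqref{half}. The parameters of that simulation are not asymptotic, however, so the closeness may be partly accidental.

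\section{Rapidity-dependent fluctuations}
\label{sec:fl}

We break boost invariance as in Refs.~\cite{RV,FG,PGR}. At a time $\tau_0$ the magnetic field is left unchanged, and the local electric field is shifted by
\begin{equation}
\delta E_i=-\frac{F'(\eta)}{\tau_0}\,\xi_i(\bm x),\qquad
\delta E_z=F(\eta)\,D_i\xi_i(\bm x),\qquad
F(\eta)=\sum_{\nu\neq0}F_\nu e^{i\nu\eta}.
\end{equation}
Here $F$ is periodic and $D_i$ is the covariant derivative. The $\xi_i$ are independent white noises of zero mean, cut off in the ultraviolet so that $X=\av{\Tr\,\xi_x^2}=\av{\Tr\,\xi_y^2}$ is finite. Local color rotations preserve white noise, so we define it in the gauge of Eq.~\eqref{init}.

We count $F$ as being of the same order as $\rho$. Then $D_i\to\partial_i$ and the fluctuation evolves as a free field. Being independent of the glasma, it adds a nonnegative term $\av{\delta p_{L,T}^2}_{\rm fl}$ to each broadening. We bound this term for quarks at fixed $\eta$ and $\bm x$, averaged over a period in $\eta$.

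Consider one mode $(\bm k,\nu)$, and label the transverse components along and across $\bm k$ by $\parallel$ and $\perp$. Put $\zeta=\ln(k\tau/|\nu|)$, with a dot for $d/d\zeta$. Both $\psi=E_z$ and $\psi=B_z$ obey
\begin{equation}
\ddot\psi+\Omega^2\psi=0,\qquad\Omega^2=k^2\tau^2+\nu^2.
\end{equation}
Since $\Omega$ increases, Sonin's classical argument \cite{Szego} applies:
\begin{equation}
\frac d{d\zeta}\Big(|\psi|^2+\frac{|\dot\psi|^2}{\Omega^2}\Big)=|\dot\psi|^2\,\frac{d\,\Omega^{-2}}{d\zeta}\leq0.
\label{sonin}
\end{equation}

Faraday's law reads $\partial_\tau B_z=-ikE_\perp$. At $\tau_0$ we have $B_z=0$ and $|\dot B_z|=k|\nu F_\nu\xi_\perp|$. Equation~\eqref{sonin} then gives
\begin{equation}
\Big|\int_{\tau_0}^\tau d\tau'E_\perp\Big|=\frac{|B_z(\tau)|}k\leq|F_\nu\xi_\perp|.
\label{TE}
\end{equation}

For $\psi=E_z$ the initial data are $|\psi_0|=k|F_\nu\xi_\parallel|$ and, by Amp\`ere's law, $\dot\psi_0=0$. Hence $|\psi|\leq|\psi_0|$ and $|\dot\psi|\leq\Omega|\psi_0|$. Gauss' law gives $E_\parallel=-\nu\psi/(k\tau)$. Up to a sign, the time integrals of $E_z$ and $E_\parallel$ have the form $\int d\zeta\,f\Omega^2\psi$, with
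\begin{equation}
f=\frac\tau{\Omega^2}=\frac1{2k|\nu|\cosh\zeta}
\qquad\text{and}\qquad
f=\frac{|\nu|}{k\Omega^2}=\frac{1-\tanh\zeta}{2k|\nu|},
\end{equation}
respectively. In both cases $f\Omega\leq1/k$, $\dot f(\pm\infty)=0$ and $\int_{-\infty}^\infty d\zeta\,|\ddot f|=1/(k|\nu|)$. Two integrations by parts give
\begin{equation}
\int_{\zeta_0}^\zeta d\zeta'f\Omega^2\psi=-f\dot\psi+\big[\dot f\psi\big]_{\zeta_0}^\zeta-\int_{\zeta_0}^\zeta d\zeta'\ddot f\psi.
\end{equation}
The first term is at most $|\psi_0|/k$ in modulus. The endpoint values of $|\dot f|$ are bounded by the integrals of $|\ddot f|$ over the two outer intervals, so the other terms together are at most $|\psi_0|/(k|\nu|)$. Therefore
\begin{equation}
\Big|\int_{\tau_0}^\tau d\tau'E_z\Big|,\quad\Big|\int_{\tau_0}^\tau d\tau'E_\parallel\Big|\;\leq\;\Big(1+\frac1{|\nu|}\Big)|F_\nu\xi_\parallel|.
\label{TM}
\end{equation}

Different modes do not interfere after the averages over the noise and over $\eta$. The injected energy density is at least its transverse part, so $\varepsilon_{\rm fl}\geq(2X/\tau_0^2)\sum_\nu\nu^2|F_\nu|^2$. Let $\av{\cdot}_F$ denote the mean over harmonics with weight $|F_\nu|^2$. Summing the squares of Eqs.~\eqref{TE} and \eqref{TM} and eliminating $X$, we find that, \emph{for all $\tau\geq\tau_0$ and any ultraviolet cutoff,}
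\begin{equation}
\av{\delta p_L^2}_{\rm fl}\leq\kappa\,\frac{g^2\tau_0^2\,\varepsilon_{\rm fl}}{2\av{\nu^2}_F},\qquad
\av{\delta p_T^2}_{\rm fl}\leq(1+\kappa)\,\frac{g^2\tau_0^2\,\varepsilon_{\rm fl}}{2\av{\nu^2}_F},\qquad
\kappa=\Big\langle\Big(1+\frac1{|\nu|}\Big)^2\Big\rangle_F.
\label{flbound}
\end{equation}
In particular, the fluctuations can lower $\av{\delta p_L^2}-\av{\delta p_T^2}$ by no more than the second bound.

The parameters of Ref.~\cite{PGR} are $g=2$, $\tau_0=0.05$ fm and $|\nu|=\pi n$ with $n=1,\dots,10$, all with equal weight. They give $\av{\nu^2}_F\simeq380$ and $\kappa\simeq1.20$. Suppose that $\varepsilon_{\rm fl}$ is as large as the initial glasma energy density quoted there, $240$ GeV/fm$^3$. The two bounds are then $7.5\times10^{-4}$ and $1.4\times10^{-3}$ GeV$^2$, less than $0.5\%$ of the late-time broadenings in that work.

At the same time, the injected transverse field contributes all of its energy density to the longitudinal pressure and none to the transverse one. It has little effect on the quarks because it oscillates at a frequency of at least $|\nu|/\tau$. This accounts for the observation in Ref.~\cite{PGR} of a large change in the pressure ratio with no visible change in the broadening.

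\section{Conclusions}
\label{sec:concl}

We computed the momentum broadening of heavy quarks in the dilute-dense glasma to all orders in the nuclear field and in proper time. For a uniform proton, the anisotropy seen numerically for static quarks up to $0.5$ fm becomes the optimal inequality \eqref{main}, valid at all times and for all velocities. The longitudinal broadening grows logarithmically with a known coefficient, and the transverse one saturates. For a structured proton and a dense nucleus their ratio tends to $3$, and $\Delta_2$ at midrapidity tends to $1/2$. Linearized rapidity fluctuations change the broadening by no more than the bounds \eqref{flbound}.

These statements concern the lowest order in the proton charge and in the fluctuation amplitude. We have not bounded the higher orders, which contain the Weibel instability and may grow with time. When both projectiles are very dense, the simulations of Ref.~\cite{IMS} show that the jet anisotropy can fade at $Q_s\tau\gtrsim10$, so Eq.~\eqref{main} should not be extrapolated to that regime. A lattice calculation with decreasing proton charge could measure the corrections directly against Eqs.~\eqref{cap}, \eqref{denseT} and \eqref{denseL}.

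\end{document}
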